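\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\begin{document}

\title[Torsion in the center]{Torsion in the center and collapsing without singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the torsion in the center conjecture of Kapovitch, Petrunin and Tuschmann, and their conjecture on the action of $\pi_1$ on $\pi_2$, for sequences of manifolds whose collapsed rescaled limits have no singular points. This settles, under a weaker hypothesis, the case of ``rescaled smoothness'' that they proposed and left open. The general conjectures are not settled here.
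\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $(M_i)$ is a sequence of closed connected Riemannian manifolds of a fixed dimension $n\ge 1$ such that
$$\sec(M_i)\ge -1, \qquad \diam(M_i)\to 0. \eqno{(1)}$$
A closed manifold is called {\sl almost nonnegatively curved} if it carries a sequence of metrics that satisfies (1). In a metric space, $|pq|$ is the distance between $p$ and $q$, $d_p$ is the distance function from $p$, and $B(p,r)$ is the open ball. A point of an Alexandrov space is {\sl regular} if its tangent cone is a Euclidean space, and {\sl singular} otherwise. A one-point space counts as $\R^0$. Homology has integer coefficients unless others are shown.

\begin{defn}
A {\sl blow-up} of $(M_i)$ is a pointed Gromov--Hausdorff limit of a subsequence of $(r_i^{-1}M_i,p_i)$, where $p_i\in M_i$ and $r_i\to 0$. It is a nonnegatively curved Alexandrov space of dimension at most $n$. We say that $(M_i)$ {\sl collapses without singularities} if no blow-up of dimension less than $n$ has a singular point.
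\end{defn}

K. Fukaya and T. Yamaguchi \cite{FY} proved that the fundamental group of an almost nonnegatively curved $n$-manifold has a nilpotent subgroup of finite index. V. Kapovitch, A. Petrunin and W. Tuschmann \cite{KPT1} bounded the index in terms of $n$. They conjectured that the subgroup may be chosen, still with bounded index, so that its torsion is central, and that a subgroup of finite (perhaps bounded) index acts trivially on $\pi_2$ \cite[Conj. 6.1.2, 6.1.3]{KPT1}. The first statement would imply the conjecture of Fukaya and Yamaguchi that the fundamental group of a nonnegatively curved manifold has an abelian subgroup of bounded index. The latter is known in dimensions up to four \cite{BNS1} and in the presence of certain torus actions \cite{W}. Its analogue for positive Ricci curvature is false \cite{BNS2}.

In \cite{KPT2}, Kapovitch, Petrunin and Tuschmann proved a topological counterpart of their conjectures. It concerns towers of fiber bundles whose fibers are circles or are simply connected and which are homotopically trivial over the $1$-skeleta. They suggested that the geometric statement should follow under the {\sl rescaled smoothness assumption}, which says that all the limits obtained by successive rescaling are Riemannian manifolds, but they did not carry out this reduction. We prove the following theorem, which contains that case.

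\begin{thm}
\label{main}
Suppose that $(M_i)$ satisfies {\rm (1)} and collapses without singularities. Then there is a constant $C$ such that for all large $i$ the group $\pi_1(M_i)$ contains a nilpotent subgroup $N_i$ of index at most $C$ with the following properties.
\begin{itemize}
\item[(i)] Every element of finite order in $N_i$ lies in the center of $N_i$.
\item[(ii)] $N_i$ acts trivially on $\pi_2(M_i)$.
\end{itemize}
In addition, for these $i$ the group $\pi_2(M_i)$ is finitely generated, and its rank and the order of its torsion subgroup are at most $C$.
\end{thm}

\begin{rem}
By repeated use of Lemma \ref{next} below, each blow-up is a Euclidean space or the product of a Euclidean space with one of the successive limits of \cite{KPT2}. So the rescaled smoothness assumption (for all choices of points and subsequences) implies our hypothesis. Ours is weaker: the collapsed limits need not be smooth, and the $n$-dimensional limits may have arbitrary singularities. No upper curvature bound is assumed.
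\end{rem}

\begin{rem}
Theorem \ref{main} without the hypothesis on singularities would imply both conjectures of \cite{KPT1} in full, by a diagonal argument. We do {\sl not} prove this, and the Fukaya--Yamaguchi conjecture remains open.
\end{rem}

\begin{cor}
\label{jordan}
Suppose that $(M_i)$ satisfies {\rm (1)} and collapses without singularities, and that all the groups $\pi_1(M_i)$ are finite. Then they contain abelian subgroups of uniformly bounded index.
\end{cor}

\begin{proof}
For large $i$ the group $N_i$ of Theorem \ref{main} is finite and hence coincides with its center. The finitely many remaining groups have bounded order.
\end{proof}

The main geometric point is that the successive scales of the collapse and the dimensions of the successive limits do not depend on the base point. This is what makes it possible to assemble the limits into one tower. We use the rescaling procedure and the gradient push of \cite{KPT1}. The topological theorem of \cite{KPT2} does not apply directly to our tower, because the finite part of the fundamental group of a fiber need not be visible in any covering of the total space. We prove the version that we need by a homological variant of the argument of \cite{KPT2}.

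Here is the plan. Section \ref{blowups} describes the blow-ups at a single point. In Section \ref{scales} we compare them at different points. In Section \ref{towers} we construct a tower of bundles and bound its monodromy. Theorem \ref{main} is proved in Section \ref{final}. Section \ref{example} contains an example showing that it is not enough to know that each fiber separately is a tower. The homotopy theory used in Section \ref{final} is collected in Section \ref{homotopy}.

\section{Blow-ups}
\label{blowups}

\begin{sect}
In Sections \ref{blowups}--\ref{towers} we assume that $(M_i)$ collapses without singularities. We fix a nonprincipal ultrafilter on the set of indices. All limits are taken along it, assertions about $M_i$ are meant for almost all $i$, and ``bounded'' means bounded independently of $i$. We usually drop the index. Thus a {\sl point} $p$ of $M$ is a sequence $p_i\in M_i$, and a {\sl scale} $r$ is a sequence of positive numbers with limit $0$. We write $r\ll s$ if $\lim r_i/s_i=0$, $r\lesssim s$ if this limit is finite, and $r\asymp s$ if $r\lesssim s\lesssim r$. We put
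$$X(p,r)=\lim\,(r_i^{-1}M_i,p_i).$$
This is a blow-up of $(M_i)$. The letter $\tau$ denotes various positive quantities that depend only on $n$ and a small parameter $\delta$ and tend to $0$ with $\delta$.
\end{sect}

\begin{sect}
\label{strainers}
A $(k,\delta)$-{\sl strainer} at $x$ consists of $k$ pairs of points $(a_m,b_m)$ such that the comparison angles at $x$ exceed $\pi-\delta$ for the two points of a pair and $\pi/2-\delta$ for points of different pairs. Put $u=(d_{a_1},\dots,d_{a_k})$. We need the following standard facts \cite[Sect. 5, 9]{BGP}.
\begin{itemize}
\item[(i)] A regular point of a $k$-dimensional Alexandrov space has a $(k,\delta)$-strainer for every $\delta>0$. For any such strainer, $u$ is an open $(1+\tau)$-bi-Lipschitz embedding of a ball about the point. The radius of the ball depends only on $n$, $\delta$ and the distances to the $a_m$ and $b_m$.
\item[(ii)] Suppose that the same points form a $(k,\delta)$-strainer at every point of a ball in $M$. At each point of the ball, the directions of all minimizing segments to $a_m$ and $b_m$ are $\tau$-close to $e_m$ and $-e_m$ respectively, for some orthonormal vectors $e_1,\dots,e_k$. Consequently $d_{a_m}+d_{b_m}$ is locally $\tau$-Lipschitz, $u$ is locally co-Lipschitz with a constant depending only on $n$, and convolution approximates $u$ uniformly by smooth maps whose components have $\tau$-orthonormal gradients.
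\end{itemize}
We also use the isotopy lemma \cite{Grove}: if $d_p$ has no critical values in $[r,s]$, then the inclusion $B(p,r)\subset B(p,s)$ is a homotopy equivalence.
\end{sect}

Parts (i) and (ii) of the next lemma are the rescaling step of \cite[Sect. 4.3]{KPT1}.

\begin{lem}
\label{next}
Suppose that $X(p,\rho)$ has dimension $k$ with $0<k<n$. Then there is a scale $\sigma=\sigma(p,\rho)\ll\rho$ with the following properties.
\begin{itemize}
\item[(i)] $X(p,r)=\R^k$ whenever $\sigma\ll r\ll\rho$.
\item[(ii)] $X(p,\sigma)=\R^k\times A$, where $A$ is compact and has positive dimension.
\item[(iii)] There is a smooth map $v$ from a neighborhood of $p$ to $\R^k$ that converges at the scale $\sigma$ to the projection $\R^k\times A\to\R^k$. The Gram matrix of the gradients of its components tends to the identity uniformly on each ball $B(p,R\sigma)$. The set $F=v^{-1}(0)$ is a closed connected $(n-k)$-manifold that contains $p$, has diameter $\lesssim\sigma$ and converges to $\{0\}\times A$.
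\item[(iv)] For some constant $t>0$ the class of $F$ in $H_{n-k}(B(p,t\rho);\Z/2)$ is nonzero.
\end{itemize}
Properties {\rm (i)} and {\rm (ii)} determine $\sigma$ up to $\asymp$.
\end{lem}

\begin{proof}
The base point of $X(p,\rho)$ is regular. Hence, if $\ell/\rho$ tends to $0$ slowly enough, then
$$X(p,r)=\R^k \quad\text{whenever } \ell\lesssim r\ll\rho. \eqno{(2)}$$
Choose $a_m,b_m\in M$ that converge at the scale $\ell$ to the points $-e_m,e_m$ of $\R^k$. For a small constant $\eta>0$ they form a $(k,\delta)$-strainer, with small $\delta$, on $B(p,2\eta\ell)$. At distances $\ll\ell$ from $p$ we may let $\delta$ tend to $0$. Subtract a constant from $u$ so that $u(p)=0$. Let $F'$ be the zero set of $u$ in $B(p,\eta\ell)$, and put $\sigma=\diam F'$. The limit of $u$ at the scale $\ell$ is injective near the base point, so $\sigma\ll\ell$.

Let $r\ll\ell$. The segments from $p$ to the $a_m$ and $b_m$ converge in $X(p,r)$ to $k$ orthogonal lines. By the splitting theorem, $X(p,r)=\R^k\times A_r$. The triangle inequality shows that the limits of $(d_{a_m}-d_{a_m}(p))/r$ and $(d_{b_m}-d_{b_m}(p))/r$ are bounded above by the coordinate functions $x_m$ and $-x_m$. The sum of these limits is zero by \ref{strainers}(ii). So $u/r$ converges to the projection to $\R^k$. As $u$ is co-Lipschitz, $F'$ converges to $\{0\}\times A_r$.

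If $\sigma\ll r$, it follows that $A_r$ is a point. Together with (2), this gives (i). It also gives $\sigma>0$, because $X(p,r)=\R^n$ when $r$ tends to $0$ fast enough. Taking $r=\sigma$, we get (ii), with $\diam A=1$.

Let $v$ be a smoothing of $u$ on $B(p,\eta\ell)$, as in \ref{strainers}(ii), with $v(p)=0$ and $\sup|v-u|\ll\sigma$. Both maps are co-Lipschitz, so the Hausdorff distance between $F$ and $F'$ is $\ll\sigma$. Over the ball $D\subset\R^k$ of radius $\eta\ell/4$ about the origin, $v$ is a proper submersion. Hence $v^{-1}(D)\cong D\times F$, and
$$F\subset B(p,\eta'\ell)\subset v^{-1}(D)$$
for a constant $\eta'>0$. Since the ball is connected, so is $F$. This completes the proof of (iii) and shows that the class of $F$ is nonzero in the homology of $B(p,\eta'\ell)$. By (2), the least critical value of $d_p$ in $[\eta'\ell,\infty)$ is not $\ll\rho$. Now (iv) follows from the isotopy lemma.
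\end{proof}

\begin{lem}
\label{uniform}
For each scale $\rho$ the family of all pointed spaces $X(p,\rho)$ is compact. Suppose that all its members have the same dimension $k<n$, and let $\delta>0$. Then for each sufficiently small constant $t>0$ the following hold.
\begin{itemize}
\item[(i)] In each $X(p,\rho)$, a ball of radius $s\le t$ is contractible in the concentric ball of radius $2s$.
\item[(ii)] Every ball of radius $t\rho$ in $M$ is at pointed Gromov--Hausdorff distance less than $\delta t\rho$ from a ball of the same radius in $\R^k$.
\end{itemize}
\end{lem}

\begin{proof}
The family is precompact by Gromov's theorem and closed by a diagonal argument. Let $\delta'>0$. Each member has a $(k,\delta')$-strainer at its base point, and this strainer persists in all nearby members. By compactness and \ref{strainers}(i), in all members the balls of some fixed radius about the base point have almost isometric charts. Every point of a member is the base point of another member. For small $\delta'$ this gives (i). It also gives (ii), since otherwise the centers of offending balls would form a point $p$ for which $X(p,\rho)$ has no such chart.
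\end{proof}

\section{Comparison of scales}
\label{scales}

A {\sl push} is a composition of finitely many maps taken from the gradient flows of functions $\frac12 d_a^2$ on $M$, with bounded total time. By (1), these functions are $2$-concave, so a flow for time $T$ is $e^{2T}$-Lipschitz \cite[Sect. 2]{KPT1}. Thus a push is joined to the identity by a homotopy through maps with bounded Lipschitz constant.

\begin{lem}
\label{push}
Suppose that $X(q,\rho)$ has dimension $k$ with $0<k<n$ and that $|pq|\lesssim\rho$. Then there is a push $\Phi$ such that $|\Phi(p)\,q|\lesssim\sigma(q,\rho)$.
\end{lem}

\begin{proof}
Every point of $X(q,\rho)$ has a chart as in \ref{strainers}(i), where $\delta$ is small in terms of $n$. Lift its strainer to $M$. Let $x,x'\in M$ be close to the center of the chart, compared with its radius, and put $\epsilon=\|u(x)-u(x')\|_1$. Choose $m$ with $|u_m(x)-u_m(x')|\ge \epsilon/k$. Move $x$ along the gradient flow of $\frac12 d_{a_m}^2$ or of $\frac12 d_{b_m}^2$ until its $m$th coordinate equals that of $x'$. By \ref{strainers}(ii), the path has length at most $2\epsilon$, and each of the other coordinates changes by at most $\tau \epsilon$. So the new value of $\epsilon$ is at most $(1-\frac{1}{2k})\epsilon$.

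Repeat this step. The total length of the paths is at most $4k$ times the initial value of $\epsilon$, so they stay in the chart. Their speed is $\asymp\rho$, so the total time is bounded. Hence a push can make $\epsilon$ smaller than any given scale. Since the limit chart is injective, it then takes $x$ to a point at distance $\ll\rho$ from $x'$.

Join the limits of $p$ and $q$ by a path in $X(q,\rho)$ and cover it by the central parts of finitely many charts, the last one centered at $q$. Composing the corresponding pushes, we take $p$ to a point $x$ such that, in the last chart,
$$r:=|xq|\ll\rho, \qquad |u(x)-u(q)|\le\sigma:=\sigma(q,\rho).$$
Suppose that $\sigma\ll r$. Then $X(q,r)=\R^k$ by Lemma \ref{next}(i). The segments from $q$ to the points $a_m,b_m$ converge to rays whose directions are $\tau$-close to the vectors of an orthonormal basis and their negatives. One of these directions has scalar product at least $1/(2\sqrt{k})$ with the limit of $x$. By the triangle inequality, the corresponding function $d_{a_m}$ or $d_{b_m}$ is smaller at $x$ than at $q$ by at least $r/(3\sqrt{k})$. Since $d_{a_m}+d_{b_m}$ is $\tau$-Lipschitz, we obtain $r\lesssim|u(x)-u(q)|\le\sigma$, a contradiction.
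\end{proof}

\begin{prop}
\label{same}
There are scales $\rho_1\gg\dots\gg\rho_l$ and integers $0=k_0<k_1<\dots<k_l=n$ such that for {\sl every} point $p$ and every $j$
$$X(p,\rho_j)=\R^{k_{j-1}}\times A_j(p),$$
where $A_j(p)$ is a compact nonnegatively curved Alexandrov space of dimension $k_j-k_{j-1}$.
\end{prop}

\begin{proof}
Put $\rho_1=\diam M$. Suppose that $\rho_1,\dots,\rho_j$ have been constructed and that $\sigma(p,\rho_m)\asymp\rho_{m+1}$ for all $p$ and all $m<j$. If $k_j=n$, we stop. Otherwise put $k=k_j$, and let $\sigma(p)$, $A(p)$ and $F(p)$ be given by Lemma \ref{next} for $(p,\rho_j)$. It suffices to prove the following assertion.
$$\text{If } \sigma(p)\lesssim\sigma(q), \text{ then } \sigma(p)\asymp\sigma(q) \text{ and } \dim A(p)\ge\dim A(q). \eqno{(3)}$$
Indeed, (3) implies that all the $\sigma(p)$ are comparable and all the $A(p)$ have the same dimension. So any $\sigma(p)$ may serve as $\rho_{j+1}$.

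Apply Lemma \ref{push} at the scales $\rho_1,\dots,\rho_j$ in turn. We get a homotopy $\Phi_s\colon M\to M$, $0\le s\le1$, through maps with bounded Lipschitz constant, such that $\Phi_0$ is the identity and $|\Phi_1(p)\,q|\lesssim\sigma(q)$. Put $p_s=\Phi_s(p)$, and let $Z_s$ be the image under $\Phi_s$ of the fundamental cycle of $F(p)$ modulo $2$. It lies within distance $\lesssim\sigma(p)\ll\rho_j$ of $p_s$.

Put $r=t\rho_j$, where $t>0$ is a small constant. By Lemma \ref{uniform}(ii), no distance function $d_x$ has a critical value in $[r/2,2r]$. By Lemma \ref{next}(iv), $Z_0$ is not a boundary in $B(p_0,r)$. If $Z_s$ is not a boundary in $B(p_s,r)$, then by the isotopy lemma it is not a boundary in $B(p_s,2r)$. For $s'$ close to $s$ (uniformly in $s$), the ball $B(p_{s'},r)$ lies in $B(p_s,2r)$ and contains a homotopy between $Z_s$ and $Z_{s'}$. So $Z_{s'}$ is not a boundary in $B(p_{s'},r)$. We conclude that
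$$Z_1 \text{ is not a boundary in } B(p_1,r). \eqno{(4)}$$

At the scale $\sigma(q)$ the set $\Phi_1(F(p))$ converges to a compact subset $Z$ of $\R^k\times A(q)$. We claim that $Z$ projects {\sl onto} $A(q)$. Suppose that the projection misses a point $a$. Let $v$ be the map of Lemma \ref{next}(iii) for $q$. Move each point $x\in\Phi_1(F(p))$ into $F(q)$ along the horizontal lift of the segment from $v(x)$ to $0$. The ratio of the length of the lift to that of the segment tends to $1$. So in the limit these paths do not change the $A(q)$-coordinate. Hence the restriction of $\Phi_1$ to $F(p)$ is homotopic, within distance $\lesssim\sigma(q)$ of $q$, to a map $F(p)\to F(q)$ that misses the points converging to $(0,a)$. The manifold $F(q)$ is connected and has the same dimension as $F(p)$, so this map has degree zero modulo $2$. This contradicts (4) and proves the claim.

If $\sigma(p)\ll\sigma(q)$, then $Z$ is a point, while $A(q)$ is not. Therefore $\sigma(p)\asymp\sigma(q)$. Then $Z$ is a Lipschitz image of $A(p)$, and hence so is $A(q)$. Comparing Hausdorff dimensions, we obtain (3).
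\end{proof}

\section{Towers of bundles}
\label{towers}

\begin{sect}
\label{tools}
We will use three known results.

\begin{itemize}
\item[(i)] Let $r\le1$, let $\delta$ be small in terms of $n$, and suppose that every ball of radius $r$ in $M$ is $\delta r$-close to a ball of radius $r$ in $\R^k$. Then there are a closed connected Riemannian $k$-manifold $E$, with $|\sec|\le\tau r^{-2}$ and injectivity radius at least $r/2$, and a smooth submersion $f\colon M\to E$. The fibers of $f$ have diameter at most $\tau r$, and $df$ changes the lengths of horizontal vectors by a factor between $1-\tau$ and $1+\tau$.

Indeed, \cite[Th. 1]{FIKLN} provides such an $E$ together with a $(1+\tau,\tau r)$-quasi-isometry $M\to E$. This map changes distances up to $r$ by at most $\tau r$. Yamaguchi's fibration theorem \cite{Y}, whose construction involves only such distances, replaces it by $f$. The fibers of $f$ are connected, because a fiber lies in a ball of $M$ that lies over a contractible ball of $E$.

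\item[(ii)] Let $Y$ be a metric space in which each ball of radius $s\le s_0$ is contractible in the concentric ball of radius $cs$. Consider maps to $Y$ from compact metric spaces of dimension at most $n+1$. There is $c'=c'(n,c)$ such that, whenever $c'\epsilon<s_0$, a map with oscillation less than $\epsilon$ near each point is $c'\epsilon$-close to a continuous map, and two $\epsilon$-close continuous maps are joined by a homotopy with tracks of diameter at most $c'\epsilon$ \cite{Petersen}. By \cite{GP}, the hypothesis holds with uniform $s_0$ and $c$ for $n$-manifolds with $\sec\ge-1$ and a uniform lower bound on the volumes of unit balls. It then holds for their limits as well \cite{Petersen}.

\item[(iii)] There are a constant $L=L(n)\ge1$ and a point $o\in M$ with the following property. Let $\hat M\to M$ be a connected regular covering, $\hat o$ a lift of $o$, and $x\in B(\hat o,1)$. Then there is a homotopy through $L$-Lipschitz maps $B(\hat o,1)\to\hat M$ from the inclusion to a map that takes $\hat o$ to $x$. This is the lemma on gradient balls in \cite[Sect. 2.5]{KPT1}, combined with the Lipschitz estimate for gradient flows.
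\end{itemize}
\end{sect}

We fix a point $o$ as in \ref{tools}(iii) and put $A_j=A_j(o)$. These spaces do not depend on $i$.

\begin{prop}
\label{tower}
There is a tower of smooth fiber bundles
$$M=E_l\stackrel{g_l}{\longrightarrow}E_{l-1}\longrightarrow\dots\longrightarrow E_1\stackrel{g_1}{\longrightarrow}E_0=\{\mathrm{pt}\}$$
of closed connected manifolds such that the fiber of $g_j$ is homotopy equivalent to $A_j$.
\end{prop}

\begin{proof}
{\sl Step 1. The manifolds $E_j$.} Let $f_l$ be the identity map of $M=E_l$, and let $f_0$ be the constant map. For $j=l-1,\dots,1$, in this order, we choose a small constant $\delta_j$ and then a constant $t_j<1$ as in Lemma \ref{uniform} for $\rho_j$ and $\delta_j$. Put $r_j=t_j\rho_j$, and let $f_j\colon M\to E_j$ be given by \ref{tools}(i) for $r=r_j$. Each $\delta_j$ is to be small in terms of $n$, and we impose one more condition.

By the compactness in Lemma \ref{uniform}, there is a constant $R\ge10$ that bounds the diameters of all the $A_j(p)$. For each $p$, the map $f_{j-1}$ converges at the scale $\rho_j$ to a map
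$$\R^{k_{j-1}}\times A_j(p)\to\R^{k_{j-1}},$$
whose Lipschitz and co-Lipschitz constants tend to $1$ as $\delta_{j-1}\to0$. A submetry between these spaces is the projection followed by an isometry: the coordinate axes lift to lines, and the coordinate functions are then Busemann functions up to sign. Using compactness again, we choose $\delta_{j-1}$ so small that
\begin{itemize}
\item[$(*)$] for every $p$, on the ball of radius $100R$ about the base point, the limit of $f_{j-1}$ differs from such a map by less than $\delta_jt_j$ (by less than $1$ if $j=l$).
\end{itemize}

{\sl Step 2. The maps $g_j$.} Put $g_l=f_{l-1}$, and let $g_1$ be constant. For $1<j<l$ choose a Borel section $\psi$ of $f_j$. Consider $f_{j-1}\circ\psi$ on a ball of radius $r_j/4$ in $E_j$, in normal coordinates on both manifolds. We claim that it is $\tau r_j$-close to an affine map whose linear part is an orthogonal projection, where $\tau$ refers to $\delta_j$. Indeed, a coordinate function of the Euclidean factor of $X(p,\rho_j)$ is a multiple of the difference of the squared distances from two points of the corresponding axis. So it becomes almost affine under the almost isometric identification of a ball of radius $t_j/4$ with a Euclidean ball, and the claim follows from $(*)$.

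Define $g_j(e)$ as the Riemannian center of mass of the image under $f_{j-1}\circ\psi$ of a smooth radial bump measure of radius $r_j/10$ centered at $e$. This map is smooth, and its differential is $\tau$-close to an orthogonal projection. Hence $g_j$ is a submersion of closed connected manifolds, and so a fiber bundle. For every $j$ we have
$$|g_j(f_j(x))\,f_{j-1}(x)|\le\rho_j \quad\text{for all } x\in M. \eqno{(5)}$$

{\sl Step 3. The fibers.} Fix $j$ and rescale so that $\rho_j=1$. For $1\le a\le10$ let $D_a$ be the closed ball of radius $aR$ about $f_{j-1}(o)$ in $E_{j-1}$. It is contractible. Put
$$U_a=g_j^{-1}(D_a), \qquad V_a=\{w\in\R^{k_{j-1}} : |w|\le aR\}\times A_j.$$
The set $f_{j-1}^{-1}(D_a)$ is connected. By $(*)$, its part in $B(o,50R)$ lies in $B(o,(a+2)R)$, and so all of it lies there. By (5),
$$f_j^{-1}(U_a)\subset B(o,(a+3)R) \quad\text{for } a\le9. \eqno{(6)}$$

The map $f_j$ and the convergence to $X(o,\rho_j)$ give almost inverse quasi-isometries between large balls in $E_j$ and in $X(o,\rho_j)$. Their multiplicative constants are close to $1$. Their additive errors are at most $\tau t_j$ if $j<l$, and tend to $0$ if $j=l$. We may apply \ref{tools}(ii) to both spaces. For $j<l$ this follows from \ref{tools}(i) and Lemma \ref{uniform}(i). For $j=l$ all the $X(p,\rho_l)$ have dimension $n$, so the volumes of unit balls are bounded below.

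Using $(*)$, (5) and (6), we obtain continuous maps
$$V_1\to U_3\to V_5\to U_7$$
such that both compositions of two consecutive maps are homotopic to inclusions. These inclusions are homotopy equivalences. Hence so is $U_3\to V_5$, and the fiber of $g_j$ is homotopy equivalent to $A_j$.
\end{proof}

The {\sl monodromy group} of a fibration is the image of the fundamental group of the base in the group of free homotopy classes of self-equivalences of the fiber.

\begin{prop}
\label{monodromy}
The monodromy groups of the bundles $g_j$ have bounded order.
\end{prop}

\begin{proof}
We may assume that $j>1$. Put $b=f_{j-1}(o)$, $G=g_j^{-1}(b)$ and $\Gamma=\pi_1(E_{j-1},b)$. Let $D$ be the ball of radius $r_{j-1}/4$ about $b$, so that $G\subset g_j^{-1}(D)$ is a homotopy equivalence. Let $\hat M\to M$ be the pullback under $f_{j-1}$ of the universal covering of $E_{j-1}$. It is connected, and its deck group $\Gamma$ is generated by the elements that move $\hat o$ by at most $2\diam M$.

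Fix a positive integer $N$, and let $\gamma$ be a product of at most $N$ such generators. By (1), $\gamma\hat o\in B(\hat o,1)$. The ball $B=B(o,4R\rho_j)$ lifts isometrically to $\hat M$, since a much larger ball lies over $D$. Projecting the homotopy of \ref{tools}(iii) to $M$, we get a homotopy of $L$-Lipschitz maps $H_s\colon B\to M$. Here $H_0$ is the inclusion, $H_1(o)=o$, and the loop $s\mapsto f_{j-1}(H_s(o))$ represents $\gamma$.

Suppose first that $j<l$. By (6), there is a section $\psi\colon G\to B$ of $f_j$, not necessarily continuous. The map
$$G\times[0,1]\to E_j, \qquad (e,s)\mapsto f_j(H_s(\psi(e)))$$
has oscillation at most $2L\tau r_j$ near each point. Since $\delta_j$ is small in terms of $n$, by \ref{tools}(ii) it is $r_j/100$-close to a homotopy $h_s\colon G\to E_j$. The map $h_0$ is homotopic to the inclusion along short geodesics. By (5), the set $g_j(h_s(G))$ lies within distance $\lesssim\rho_j\ll r_{j-1}$ of $f_{j-1}(H_s(o))$. By the homotopy lifting property, $h_1\colon G\to g_j^{-1}(D)$ represents the monodromy along $\gamma$.

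The map $h_1$ takes values in the ball of radius $10LR\rho_j$ about $f_j(o)$ and satisfies
$$|h_1(e)\,h_1(e')|\le 2L|ee'|+r_j/20.$$
Choose an $r_j/(100L)$-net in $G$ and an $r_j/100$-net in that ball. Since $r_j\asymp\rho_j$, their cardinalities may be taken bounded, by a number that does not depend on $N$. Round the values of $h_1$ on the first net to points of the second. Two maps $h_1$ with the same rounded values are $r_j/4$-close, and hence homotopic in $g_j^{-1}(D)$ along short geodesics.

If $j=l$, we take $h_s=H_s|_G$. We argue in the same way, with $r_j$ replaced by a multiple of $\rho_l$ so small that \ref{tools}(ii) provides the last homotopy.

In both cases there is a constant $c$, independent of $N$, such that the products of at most $N$ generators give at most $c$ elements of the monodromy group. The balls in a Cayley graph increase strictly until they exhaust the group. Taking $N>c$, we conclude that the monodromy group has at most $c$ elements.
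\end{proof}

\section{Proof of the main theorem}
\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, then along some subsequence the least admissible constant $C$ for $M_i$ (possibly $\infty$) tends to infinity. We pass to this subsequence and choose an ultrafilter on it. It suffices to find a constant that works for almost all $i$.

We use the notion of a $d$-tame space (Definition \ref{tame} below). A point is $1$-tame. By Propositions \ref{tower} and \ref{monodromy}, we may apply Proposition \ref{step} to $g_1,\dots,g_l$ in turn. We obtain a covering $M'\to M$ of bounded degree such that $M'$ is $d$-tame for a bounded $d$. Since $\pi_2(M')=\pi_2(M)$, property \ref{tame}(a) gives the last assertion of the theorem.

For $\gamma\in\pi_1(M')$ and $\alpha\in\pi_2(M')$, the element $\gamma\alpha-\alpha$ has zero Hurewicz image. By \ref{tame}(b), it lies in the torsion subgroup $T$ of $\pi_2(M')$. The automorphisms of $\pi_2(M')$ that are trivial modulo $T$ form a group of order at most $d!\cdot d^d$. So the kernel $N'$ of the action of $\pi_1(M')$ on $\pi_2(M')$ has bounded index.

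Let $N$ be the subgroup generated by the $d$th powers of all elements of $N'$. By \ref{tame}(a), the group $N'$ is nilpotent and has a series with at most $d$ cyclic factors. The exponent of $N'/N$ divides $d$, so $[N':N]\le d^d$. By \ref{tame}(c), each element of finite order in $N$ commutes with all the generators of $N$. Thus $N$ has the required properties.
\end{proof}

\section{An example}
\label{example}

Proposition \ref{same} ensures that the towers found in the different fibers of a collapse fit together. The following example shows that some such statement is needed. For a prime $p$ put
$$F_p=(S^3\times S^3)/(\Z/p),$$
where the $p$th roots of unity act on both copies of the unit quaternions by left multiplication. This is a principal circle bundle over $(S^3\times S^3)/S^1$. So the $F_p$ are towers as in \cite{KPT2}, with fibers that do not depend on $p$. The same holds for $L(m,1)\times S^1$, where $L(m,1)$ is a lens space.

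\begin{prop}
For each prime $p$ there is a smooth $F_p$-bundle $W_p$ over $L(2p^2,1)\times S^1$, with structure group the identity component of $\Diff(F_p)$, such that every subgroup of index less than $p$ in $\pi_1(W_p)$ has a noncentral element of finite order.
\end{prop}

\begin{proof}
Let $e_1(s)$ and $e_2(s)$ be the diffeomorphisms of $F_p$ given by left multiplication by $\exp(2\pi\sqrt{-1}\,s)$ on the first and on the second factor. Put $z(s)=e_1(s/p)e_2(s/p)$. These are three commuting actions of $\R/\Z$, and an orbit of $z$ generates $\pi_1(F_p)=\Z/p$.

Right multiplication on the second factor makes $F_p$ a principal $S^3$-bundle over $L(p,1)$, and $e_2$ is a loop in its gauge group. The base has dimension $3$, so the bundle is trivial and the gauge group is the space of maps $L(p,1)\to S^3$. We have
$$H^2(L(p,1);\pi_3S^3)=\Z/p, \qquad H^3(L(p,1);\pi_4S^3)=\Z/2.$$
By obstruction theory, the order of the fundamental group of the gauge group divides $2p$. So the loop $s\mapsto e_2(2ps)$ is contractible in $\Diff(F_p)$. By symmetry, the same holds for $s\mapsto e_1(2ps)$.

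Define $\phi\colon\R^2/\Z^2\to\Diff(F_p)$ by $\phi(s,t)=z(s)e_1(2pt)$. Then
$$\phi(s+2p^2t,-t)=z(s)e_2(2pt).$$
Hence $\phi$ extends over the two solid tori with meridians $(0,1)$ and $(2p^2,-1)$. Their union is $Y=L(2p^2,1)$, and we may take the extension smooth. Let $W_p$ be the mapping torus of the diffeomorphism $(a,w)\mapsto(a,\phi(a)w)$ of $Y\times F_p$. It is a bundle of the required kind, and
$$\pi_1(W_p)=(\Z/2p^2\times\Z/p)\rtimes\Z.$$
If $x$ is the class of the $s$-circle and $y$ generates $\Z$, then $[x,y]$ generates the central subgroup $\Z/p$. A subgroup of index less than $p$ contains $x^a$ and $y^b$ for some $0<a,b<p$. The first of these elements has finite order, and $[x^a,y^b]=[x,y]^{ab}\ne1$.
\end{proof}

We do not claim that $W_p$ is almost nonnegatively curved.

\section{Homotopy theory}
\label{homotopy}

All spaces in this section are connected and have the homotopy type of CW complexes. A {\sl torus} in $X$ is a based map $f\colon S^1\times S^1\to X$. Its {\sl generators} are the images in $\pi_1(X)$ of the two circle factors, and its {\sl class} is the image $[f]\in H_2(X)$ of the fundamental class. Condition (c) below is a homological version of the notion of a reliable manifold from \cite{KPT2}.

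\begin{defn}
\label{tame}
Let $d$ be a positive integer. A space $X$ is $d$-{\sl tame} if the following conditions hold.
\begin{itemize}
\item[(a)] $\pi_1(X)$ has a central series with at most $d$ factors, all cyclic. The group $\pi_2(X)$ is finitely generated, and its rank and the order of its torsion subgroup are at most $d$.
\item[(b)] An element of $\pi_2(X)$ has finite order whenever its image in $H_2(X)$ does.
\item[(c)] For all $x,y\in\pi_1(X)$ with $x$ of finite order, there is a torus in $X$ with generators $x$ and $y^d$ whose class has finite order. In particular, $x$ commutes with $y^d$.
\end{itemize}
\end{defn}

A $d$-tame space is $d'$-tame for every multiple $d'$ of $d$.

\begin{lem}
\label{pinch}
Suppose that $X$ satisfies {\rm (b)} and that $\phi\colon X'\to X$ induces a homomorphism on $\pi_2$ whose kernel is a torsion group. Then $X'$ satisfies {\rm (b)}. If $f$ is a torus in $X'$ whose first generator has finite order, and $[\phi\circ f]$ has finite order, then $[f]$ has finite order.
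\end{lem}

\begin{proof}
An element $\alpha\in\pi_2(X')$ whose image in $H_2(X)$ has finite order has itself finite order, by (b) for $X$ and the assumption on $\phi$. This gives the first assertion.

Let $m$ be the order of the first generator of $f$. Compose $f$ with the $m$-fold covering in the first variable. The resulting map extends to the torus with a disc attached along the first circle, which is homotopy equivalent to $S^1\vee S^2$. Hence $m[f]$ is the Hurewicz image of some $\alpha\in\pi_2(X')$. By the previous paragraph, $\alpha$ has finite order.
\end{proof}

\begin{cor}
\label{cover}
A covering of a $d$-tame space is $d$-tame.
\end{cor}

\begin{proof}
Condition (a) is clear. A torus whose generators lie in the fundamental group of the covering lifts to the covering. Now apply Lemma \ref{pinch}.
\end{proof}

\begin{lem}
\label{principal}
Let $\Pi$ be a finitely generated abelian group, and let $X'\to X$ be a principal fibration with fiber $K(\Pi,1)$. If $X$ is $d$-tame, then $X'$ is $d'$-tame, where $d'$ depends only on $d$ and $\Pi$.
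\end{lem}

\begin{proof}
The group $\pi_2(X')$ embeds in $\pi_2(X)$, and $\pi_1(X')$ is a central extension of $\pi_1(X)$ by a quotient of $\Pi$. This gives (a), and Lemma \ref{pinch} gives (b).

Let $e\in H^2(X;\Pi)$ be the class of the fibration, and let $m$ be the exponent of the torsion subgroup of $\Pi$. Let $x',y'\in\pi_1(X')$, with $x'$ of finite order, and let $x,y$ be their images in $\pi_1(X)$. Choose a torus for $x$ and $y$ as in (c). The value of $e$ on its class has finite order. Composing the torus with the $m$-fold covering in the second variable, we get a torus $f$ with generators $x$ and $y^{dm}$ such that $f^*e=0$.

The pullback of the fibration under $f$ is therefore the product $S^1\times S^1\times K(\Pi,1)$. Any two lifts of the circle factors to its fundamental group $\Z^2\times\Pi$ are realized by a section. So $f$ lifts to a torus in $X'$ with generators $x'$ and $(y')^{dm}$. Its class has finite order by Lemma \ref{pinch}.
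\end{proof}

\begin{sect}
\label{universal}
Let $A$ be homotopy equivalent to a finite complex, and let $\mathcal{H}$ be the identity component of the monoid of its self-equivalences. Every fibration with fiber $A$ and trivial monodromy group is a pullback of a universal one \cite{May},
$$A\to P\to B=B\mathcal{H}.$$
The space $B$ is simply connected. The boundary homomorphism $\pi_{k+1}(B)=\pi_k(\mathcal{H})\to\pi_k(A)$ is induced by evaluation at the base point.
\end{sect}

\begin{lem}
\label{simply}
Let $K$ be simply connected and homotopy equivalent to a finite complex. Let $X'\to X$ be a fibration with fiber $K$ and trivial monodromy group. If $X$ is $d$-tame, then $X'$ is $d'$-tame, where $d'$ depends only on $d$ and $K$.
\end{lem}

\begin{proof}
Let $K\to P\to B$ be the universal fibration. Both $P$ and $B$ are simply connected. As in \cite{KPT2}, we use two facts.

First, $H_2(B)=\pi_1(\mathcal{H})$ is finitely generated. This follows by induction on the cells of $K$, because the homotopy groups of $K$ are finitely generated. Let $m$ be the exponent of the torsion subgroup of $H_2(B)$.

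Second, the kernel of $\pi_2(K)\to\pi_2(P)$ is finite (see \cite{FH} and the Technical Lemma of \cite{KPT2}). We recall the argument. An element $\alpha$ of the kernel gives a map $S^2\times K\to K$ that restricts to $\alpha$ and to the identity on the two factors. Under this map a nonzero class $c\in H^2(K;\Q)$ pulls back to $c+c(\alpha)s$, where $s$ generates $H^2(S^2)$. If $c^k\ne0$ and $c^{k+1}=0$, then $(k+1)c(\alpha)\,s\,c^k=0$. So $c(\alpha)=0$ for all $c$, and $\alpha$ has finite order.

It follows that the natural map $\phi\colon X'\to X\times P$ has finite kernel on $\pi_2$. The space $X\times P$ satisfies (b), and so $X'$ does by Lemma \ref{pinch}. It also follows that the kernel of $\pi_2(K)\to\pi_2(X')$ is finite. Since $\pi_1(X')=\pi_1(X)$, the homotopy sequence now gives (a).

Let $x,y\in\pi_1(X')=\pi_1(X)$, with $x$ of finite order. Choose a torus in $X$ as in (c), and compose it with the $m$-fold covering in the second variable. The class of the resulting torus $f$ maps to zero in $H_2(B)$. As $K$ is simply connected, $f$ lifts to a torus $f'$ in $X'$. The image of $[f']$ in $H_2(P)=\pi_2(P)$ comes from an element of $\pi_2(K)$. Changing $f'$ on a small disc by the negative of this element, we make this image zero. Then $[\phi\circ f']$ has finite order in $H_2(X\times P)=H_2(X)\oplus H_2(P)$. By Lemma \ref{pinch}, so does $[f']$. The generators of $f'$ are $x$ and $y^{dm}$, which proves (c).
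\end{proof}

\begin{prop}
\label{step}
Let $A$ be a compact nonnegatively curved Alexandrov space. Let $X'\to X$ be a fibration whose fiber is homotopy equivalent to $A$ and whose monodromy group has order at most $c$. Suppose that $X$ has a $d$-tame covering of degree at most $c$. Then $X'$ has a $d'$-tame covering of degree at most $c'$, where $c'$ and $d'$ depend only on $c$, $d$ and $A$.
\end{prop}

\begin{proof}
By Corollary \ref{cover}, after pulling back to a covering of $X$ of degree at most $c^2$, we may assume that $X$ is $d$-tame and the monodromy group is trivial.

Compact Alexandrov spaces are absolute neighborhood retracts, so they have the homotopy type of finite complexes. By the splitting theorem and the argument of Cheeger and Gromoll \cite{CG}, the universal covering of $A$ is $\tilde A=\R^k\times K$ with $K$ compact, and $\pi_1(A)$ has a finitely generated abelian subgroup of finite index. The deck transformations act on $K$ through the compact group $\Isom(K)$, and nearby isometries of $K$ are homotopic. Hence there is an abelian subgroup $\Lambda\subset\pi_1(A)$ of finite index whose elements act on $\tilde A$ by maps homotopic to the identity.

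Let $A\to P\to B$ be the universal fibration of \ref{universal}, and let $G$ be the image of $\pi_2(B)\to\pi_1(A)$. The subgroup $G$ is central, and its elements also act on $\tilde A$ by maps homotopic to the identity \cite{Gottlieb}. So $\Pi=\Lambda G$ is an abelian subgroup of finite index with the same property.

Let $P'\to P$ be the covering that corresponds to the subgroup $\Pi/G$ of $\pi_1(P)=\pi_1(A)/G$. The fiber of $P'\to B$ is $\tilde A/\Pi$. Consider the first stage of its Moore--Postnikov factorization,
$$P'\to\bar P\to B.$$
The second map has fiber $K(\Pi,1)$. It is principal, because $B$ is simply connected and $\Pi$ is abelian. The first map has fiber $\tilde A\simeq K$. The group $\pi_1(\bar P)=\Pi/G$ acts on this fiber through the homotopy classes of deck transformations, so the monodromy group is trivial.

Pulling back to $X$, we get fibrations $X''\to\bar X\to X$, where $X''$ is a covering of $X'$ of degree $[\pi_1(A):\Pi]$. It remains to apply Lemma \ref{principal} to $\bar X\to X$ and then Lemma \ref{simply} to $X''\to\bar X$.
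\end{proof}

\end{document}
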